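# Which groups act pyramidally on Kirkman triple systems?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Garonzi classified the finite groups with exactly three involutions, all conjugate. These are the candidates for a 3-pyramidal action on a Kirkman triple system. Up to finitely many exceptions, we strengthen their theorem to a classification of the groups that have such an action. More generally, for every $m$ we characterize the groups of order at least $c_0m$ that act $m$-pyramidally on a Kirkman triple system, where $c_0$ is an absolute constant. This settles the existence problems for 3-pyramidal and for 1-rotational Kirkman triple systems at all large orders, and determines all possible values of $m$.

## 1. Introduction

All groups are finite, and $O(G)$ is the largest normal subgroup of $G$ of odd order. A *Kirkman triple system* KTS$(v)$ is a Steiner triple system on $v$ points with a partition of its blocks into parallel classes. Automorphisms must preserve this partition.

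Let $m\ge1$. A nontrivial group of automorphisms *acts $m$-pyramidally* if it fixes $m$ points and is regular on the others. The system is then called $m$-pyramidal, or *1-rotational* if $m=1$. An abstract group is called *$m$-pyramidal* if it has exactly $m$ involutions and they are all conjugate.

### Previous results

A group acting $m$-pyramidally on a KTS is $m$-pyramidal. This was proved in [2] for $m=3$ and in [6] in general. The main theorem of Gao and Garonzi [5] says that $G$ is 3-pyramidal if and only if it has one of the following types.

1. $G\cong S_3\times H$ with $|H|$ odd.
2. $O(G)$ centralizes all involutions and $G/O(G)\cong N\rtimes A$, where $N$ is the Suzuki 2-group of order 64 and $A\le\operatorname{Aut}N$ has order 3 or 15.
3. $O(G)$ centralizes all involutions and $G/O(G)\cong (C_{2^e}\times C_{2^e})\rtimes C_3$, where $e\ge1$ and a generator of $C_3$ acts by $(a,b)\mapsto(b,(ab)^{-1})$.

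In [6] they studied the case where $m$ is a prime power. Guo and Zhu [8], using work of Li and Zeng [11], recently treated all $m$. They showed that for a nonsolvable $m$-pyramidal group, $G/O(G)$ is almost quasisimple and belongs to an explicit list.

These theorems give only necessary conditions for an action. For example, $S_3\times C_{4k+3}$ is 3-pyramidal but has no 3-pyramidal action [6]. Both [6] and [8, Problem 1.3] ask for which pairs $(v,m)$ an $m$-pyramidal KTS$(v)$ exists. The best existence results I know are the following.

* **$m=3$.** Bonvicini, Buratti, Garonzi, Rinaldi and Traetta [2] showed that $v=24k+9$, or $v=24k+15$, or $v=48\cdot4^ed+3$ with $d$ odd. Using particular groups, they proved existence in the third case. They also proved it in the first case when $4k+1$ is a sum of two squares, and in the second when $3\mid 2k+1$ or the square-free part of $2k+1$ has no prime factor $\equiv11\pmod{12}$.
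* **$m=1$.** Existence is known for powers of 3, and for two families of Buratti and Zuanni in which the prime factors of $v-1$ are restricted. See the survey in [2, Section 2].
* **$m>3$.** According to [8], no example seemed to be known. There is an easy one with $m=3^k$ and $v=3m$, namely the affine space $\mathbb F_3^k\times\mathbb F_3$ under the maps $(x,t)\mapsto(x+ta,\pm t)$.

For general semiregular groups, Chee [3] obtains asymptotically optimal invariant packings, but not exact designs.

### New results

**Theorem A.** *There is an absolute constant $c_0$ with the following property. Let $m\ge1$ and let $G$ be a group with $|G|\ge c_0m$. Then $G$ acts $m$-pyramidally on some Kirkman triple system if and only if:*

* **(a)** *$G$ has exactly $m$ involutions, and they are all conjugate;*
* **(b)** *either $m=1$ and $|G|\equiv2\pmod 3$, or $3\mid m$ and $G$ has at least $m-1$ elements of order 3;*
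* **(c)** *$|G|/m\not\equiv6\pmod 8$, and the Sylow 2-subgroups of $G$ are not cyclic of order 4.*

*These conditions are necessary for every nontrivial $G$, whatever its order.*

For $m=3$ this gives the following strengthening of the theorem of [5].

**Corollary B.** *A group of order at least $3c_0$ acts 3-pyramidally on a Kirkman triple system if and only if it has type 1 with $|H|\equiv1\pmod4$, or type 2, or type 3.*

**Corollary C.**

1. *For all sufficiently large $v$, a 3-pyramidal KTS$(v)$ exists if and only if $v\equiv9\pmod{24}$ or $v=3\cdot4^ed+3$ with $e\ge1$ and $d$ odd. Thus the necessary condition of [2] is sufficient for large $v$.*
2. *For all sufficiently large $v$, a 1-rotational KTS$(v)$ exists if and only if $v\equiv3,9\pmod{24}$. The group can be taken cyclic.*
3. *An $m$-pyramidal KTS exists if and only if $m=1$ or $m\equiv3\pmod6$. For each such $m$, one exists for all large $v$ in some congruence class.*

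**Corollary D.** *Let $O(X)=1$. Then $X\cong G/O(G)$ for some $G$ acting pyramidally on a KTS if and only if $X$ has exactly one class of involutions and $X\not\cong C_4$. Moreover, for all large $k$ the simple group $\mathrm{PSL}_2(4^k)$ itself acts pyramidally on a KTS.*

In particular, every nonsolvable quotient in the classification of [8] occurs. On the other hand, condition (b) eliminates the case of groups of order prime to 3 that is allowed in [8, Theorem 1.4(3)].

I do not compute $c_0$, and I make no sufficiency claim when $|G|<c_0m$. For each $m$ this leaves finitely many groups undecided. The proof of Theorem A does not use the classification of finite simple groups.

Theorem A will follow from a result on resolvable difference families.

**Theorem E.** *There is $\eta>0$ with the following property. Let $G$ have order $n$, let $J\le G$ have order 2, and let $P$ be a set of left cosets of $J$. Let $D=D^{-1}\subseteq G$ contain no $x$ with $x^2=1$. Suppose that*
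$$|D|\ge(1-\eta)n,\qquad |D|=2|P|,\qquad 6\text{ divides }|D|,$$
*and that $4$ divides $|D\setminus H|$ for every subgroup $H$ of index 2. Then there is a family $\mathcal B$ of 3-subsets of $G$ such that:*

* *the quotients $ab^{-1}$, for $B\in\mathcal B$ and distinct $a,b\in B$, list $D$ exactly once;*
* *the cosets $aJ$, for $B\in\mathcal B$ and $a\in B$, list $P$ exactly once.*

### Tools and credit

Besides the Chernoff bound, the proof of Theorem A uses three published results.

**(T1)** (Ray-Chaudhuri and Wilson [15].) A KTS$(v)$ exists whenever $v\equiv3\pmod6$.

**(T2)** (Frankl, Rödl and Pippenger, in the form given by Kahn [9].) For all $k$ and $\epsilon>0$ there is $\delta>0$ such that the following holds. Suppose that the edges of a $k$-uniform hypergraph have nonnegative weights, with total weight at most 1 at each vertex and at most $\delta$ at each pair of distinct vertices. Then there is a matching of size at least $1-\epsilon$ times the sum of all the weights.

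**(T3)** (Valiant; see Pippenger [14].) For every $N$ there is an *$N$-superconcentrator* with $O(N)$ vertices and arcs. This is an acyclic digraph with $N$ sources called inputs and $N$ sinks called outputs, such that for each $k$, any set of $k$ inputs is joined to any set of $k$ outputs by $k$ vertex-disjoint paths.

We use the absorption method. Assembling absorbers along a sparse template is an idea of Montgomery [12], applied to groups by Müyesser and Pokrovskiy [13]. Section 4 adapts Keevash's splitting and elimination of cliques [10]. Section 6 builds an omni-absorber in the sense of Delcourt and Postle [4]. Lemma 9 plays the role of regularity boosting in [7]. The straight-line programs of Section 5 are in the spirit of Babai and Szemerédi [1]. The construction in Section 2 extends the one given in [2] for $m=3$.

## 2. Deduction of Theorem A and its corollaries

Write $n=|G|$, and let $I$ be the set of involutions of $G$. If (a) holds, then $m$ is odd and divides $n$.

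Assuming (a), we first show that (c) is equivalent to
$$n/2-|I\setminus H|\equiv0\pmod4\quad\text{for every subgroup $H$ of index 2.}\tag{c$'$}$$
A group with a nontrivial cyclic Sylow 2-subgroup has a subgroup of index 2, by the sign of its regular representation.

If $n\equiv2\pmod4$, then $H$ exists and has odd order. So (c′) says that $n/2\equiv m\pmod4$, which is (c).

If $4\mid n$, then every $H$ is normal of even order, and so contains $I$. Thus (c′) fails exactly when $n\equiv4\pmod8$ and some $H$ exists. For $n\equiv4\pmod 8$, some $H$ exists exactly when the Sylow 2-subgroups are cyclic, since otherwise $H\supseteq I$ would contain one of them. This proves the equivalence.

### Necessity

Identify the point set with $\Omega\sqcup G$, where $\Omega$ is the set of fixed points and $G$ acts by right multiplication. If $n=2$, the next paragraph gives $m=1$, and then (a)–(c) hold.

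A block with two fixed points is $G$-invariant, so it lies in $\Omega$. Hence the block through $\infty\in\Omega$ and $1$ is $\{\infty,1,t\}$ with $t\in G$. Translating by $t^{-1}$ shows that $t\in I$. Conversely, for $t\in I$ the block through $1$ and $t$ is $t$-invariant, so its third point is in $\Omega$. Therefore $\Omega=\{\infty_t:t\in I\}$ and $|I|=m$. The blocks meeting both $\Omega$ and $G$ are the translates of the blocks $\{\infty_t,1,t\}$, and $\{\infty_t,1,t\}$ has stabilizer $\langle t\rangle$.

Now let $n>2$. A parallel class has the same stabilizer as its block through any fixed point. Fix $j\in I$ and take the class containing $\{\infty_j,1,j\}$. Its block through $\infty_t$ has stabilizer $\langle j\rangle\ne G$, so it is a translate of $\{\infty_t,1,t\}$. Thus $t$ is conjugate to $j$, proving (a).

If $m=1$, then $3\mid n+1$. If $m>1$, the $(m-1)/2$ blocks inside $\Omega$ through $\infty_j$ lie in distinct $G$-invariant classes. In such a class, every block meeting $\Omega$ is $G$-invariant and so lies in $\Omega$. Hence $3\mid m$. The other blocks of the class form an invariant partition of $G$, so the one containing $1$ is a subgroup of order 3. Different classes give different subgroups. This proves (b).

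Finally, let $|G:H|=2$. Call a pair *crossing* if it has one point in $H$ and one in $G\setminus H$. There are $n^2/4$ crossing pairs, and $(n/2)|I\setminus H|$ of them lie in blocks meeting $\Omega$. Any other block containing a crossing pair contains exactly two. Its stabilizer fixes the point that is alone on its side, and so is trivial. Hence $2n$ divides $n^2/4-(n/2)|I\setminus H|$, which is (c′).

### Sufficiency, assuming Theorem E

Put $c_0=2/\eta$. Fix $j\in I$ and let $J=\langle j\rangle$. Choose distinct subgroups $U_1,\dots,U_{(m-1)/2}$ of order 3. For each $t\in I$ choose $g_t$ with $g_tjg_t^{-1}=t$. The cosets $g_tJ$ are distinct. Put
$$D=G\setminus\Big(\{1\}\cup I\cup\bigcup_iU_i\Big),\qquad P=(G/J)\setminus\{g_tJ:t\in I\}.$$
Then $|D|=n-2m=2|P|$, and this number is divisible by 6 by (b). A subgroup $H$ of index 2 contains every $U_i$, so $4$ divides $|D\setminus H|$ by (c′). Let $\mathcal B$ be given by Theorem E.

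Let $\Omega=\{\infty_t:t\in I\}$. If $m>1$, use (T1) to choose a KTS on $\Omega$, with classes $\Phi_1,\dots,\Phi_{(m-1)/2}$. Define
$$\Pi_i=\Phi_i\cup\{U_ig:g\in G\},\qquad 
\Pi=\{\{\infty_t\}\cup g_tJ:t\in I\}\cup\{B,Bj:B\in\mathcal B\}.$$
These are partitions of $\Omega\sqcup G$ into triples. Each $\Pi_i$ is $G$-invariant, and $\Pi j=\Pi$. Take as parallel classes the $\Pi_i$, together with one translate $\Pi g$ for each right coset $Jg$.

Each pair inside $\Omega$ is covered once. So is each pair $\{\infty_t,x\}$, because the sets $g_tJg$ partition $G$. A pair $\{x,y\}\subseteq G$ is also covered exactly once:

* by $\{\infty_t,x,y\}$ if $xy^{-1}=t\in I$;
* by $U_iy$ if $xy^{-1}\in U_i$;
* by a unique translate of a unique member of $\mathcal B$ if $xy^{-1}\in D$.

So this is a KTS on which $G$ acts $m$-pyramidally. ∎

### The corollaries

*Proof of Corollary B.* By [5], condition (a) for $m=3$ means that $G$ has type 1, 2 or 3. Condition (b) is then automatic. In type 1, condition (c) says that $|H|\equiv1\pmod4$. Groups of types 2 and 3 contain $C_2\times C_2$, so they satisfy (c). ∎

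*Proof of Corollary C.* Part 1 follows from Corollary B. For existence, use $S_3\times C_{4k+1}$ and $((C_{2^e}\times C_{2^e})\rtimes C_3)\times C_d$.

For a group with a unique involution, (b) and (c) say that $n\equiv2\pmod3$ and $n\equiv0,2\pmod8$. This gives part 2.

In part 3, necessity follows from (a) and (b), and the case $m=1$ is part 2. For $m\equiv3\pmod6$, fix an even $k$ with $3^k\ge m$. Apply Theorem A to the direct product of the dihedral group of order $2m$ with $C_3^k\times C_d$, for all large $d\equiv1\pmod4$. ∎

*Proof of Corollary D.* By Sylow's theorem, a group has exactly one class of involutions if and only if its quotient by a normal subgroup of odd order does. Together with (c), this gives necessity.

Conversely, let $X$ be as stated. Its Sylow 2-subgroups are not $C_4$, since otherwise $X$ would have a normal 2-complement and would equal $C_4$. Let $M$ be the regular $\mathbb F_3X$-module and put $G=(M\rtimes X)\times C_3^k$. Then $G/O(G)\cong X$, and $G$ has one class of involutions, of a size $m$ independent of $k$. For an involution $j\in X$, the number $m$ is a multiple of $|M:C_M(j)|>1$, so $3\mid m$. Thus (b) and $|G|\ge c_0m$ hold for large $k$. Condition (c) holds for at least one of any two consecutive values of $k$.

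Finally, for $q=4^k$ the group $\mathrm{PSL}_2(q)$ has one class of $m=q^2-1$ involutions. It has order $qm$, elementary abelian Sylow 2-subgroups, and $q(q+1)$ elements of order 3. So Theorem A applies once $q\ge c_0$. ∎

## 3. Theorem E as a matching problem

Suppose that Theorem E is false, and take a sequence of counterexamples with $\eta\to0$. Then $|G\setminus D|=o(n)$, and $n\to\infty$ because $1\notin D$. We construct $\mathcal B$ for all sufficiently late terms of the sequence. Constants in $O(\cdot)$ are absolute, and $o(\cdot)$ estimates are uniform over all choices made inside $G$.

Write $[x]=\{x,x^{-1}\}$. The *point labels* are all the cosets $aJ$. The *difference labels* are the classes $[x]$ with $x\in D$. Let $V$ be the disjoint union of these two sets, and let
$$W=P\cup\{[x]:x\in D\}\subseteq V.$$
Then $|V|=n-o(n)$ and $|V\setminus W|=o(n)$.

A triple $(a,b,c)\in G^3$ has six *positions*, which carry
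$$aJ,\quad bJ,\quad cJ,\quad[ab^{-1}],\quad[ac^{-1}],\quad[bc^{-1}].$$
It is a *cell* if $ab^{-1},ac^{-1},bc^{-1}\in D$. The three point labels of a cell are distinct, since $aJ=bJ$ implies $(ab^{-1})^2=1$. A cell is *proper* if all six labels are distinct, and their set is then an *edge*. A subset of $V$ is *matchable* if it is a disjoint union of edges. **It suffices to prove that $W$ is matchable.**

Call $S\subseteq V$ *balanced* if:

* for some $k$, it has $3k$ point labels and $3k$ difference labels;
* for each subgroup $H$ of index 2, an even number of its difference labels lie outside $H$.

Every edge is balanced, and so is $W$. Removing a balanced subset from a balanced set leaves a balanced set.

### Elements with many square roots

Let $r(x)$ be the number of square roots of $x$. At most $\sqrt n$ elements have $r(x)>\sqrt n$. Also $r(x)\le n/2$ for $x\in D$, because $r(x)=r(x^{-1})$ and $x\neq x^{-1}$.

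We greedily cover the labels $[x]\in W$ with $r(x)>\sqrt n$ by disjoint edges inside $W$. Given such a label not yet covered, choose $y$ with $y^2\ne x$ such that $[y]$ and $[xy^{-1}]$ are unused difference labels other than $[x]$. This excludes at most $n/2+o(n)$ values of $y$, and it makes the three labels distinct. Then choose $g$ such that the point labels of $(xg,yg,g)$ are unused members of $P$. This excludes $o(n)$ values of $g$.

Delete the $O(\sqrt n)$ covered labels from $D$ and $P$, and redefine $V$ and $W$ accordingly. The size estimates and balancedness are preserved. So we may assume that
$$r(x)\le\sqrt n\qquad\text{for all }x\in D.$$

**Lemma 1.** *Let $ab^{-1}\in D$. For all $u\in G$ we have $ua^{-1}J\ne ub^{-1}J$ and $au^{-1}J\ne bu^{-1}J$. At most $\sqrt n$ elements $u$ satisfy $[ua^{-1}]=[ub^{-1}]$.*

*Proof.* Either equality of cosets would give $(ab^{-1})^2=1$. If $[ua^{-1}]=[ub^{-1}]$, then $ua^{-1}=bu^{-1}$, and so $(ua^{-1})^2=ba^{-1}$. ∎

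### Random triples and petals

Call a random label *uniform* if it is $gJ$ or $[g]$ for a uniformly distributed $g\in G$. It belongs to $V$ with probability $1-o(1)$. It belongs to a given $Z\subseteq V$ with probability at most $2|Z|/n$.

For $v\in V$ there are exactly $6n^2$ triples with a marked position carrying $v$. Choose one uniformly at random. Then:

* **(R1)** each of the other five labels is uniform;
* **(R2)** the triple is a proper cell with probability $1-o(1)$.

Both statements hold even if we condition on the marked position and on the element representing $v$ there. To see this, by symmetry we may suppose that either $a$ is fixed and $b$ is uniform, or $ab^{-1}\in D$ is fixed and $b$ is uniform. In both cases $c$ is uniform and independent of $(a,b)$, which gives (R1). With probability $1-o(1)$, all three quotients lie in $D$ and the classes $[ac^{-1}],[bc^{-1}]$ differ from $[ab^{-1}]$. By Lemma 1 they also differ from each other with probability $1-o(1)$. This gives (R2).

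Call $Z\subseteq V$ *small* if $|Z|\le n/1000$. A *petal at $v$* is a set $e\setminus\{v\}$, where $e$ is an edge containing $v$. By (R1) and (R2), every $v\in V$ has a petal avoiding any given small set.

Our estimates involving small sets have slack, and they remain valid if a small set is enlarged by a bounded number of labels. We use this to choose boundedly many objects in succession, each disjoint from the earlier ones.

## 4. Absorbers from integer relations

An *absorber* for $S\subseteq V$ is a set $A\subseteq V\setminus S$ such that both $A$ and $A\cup S$ are matchable.

### A six-dimensional cube

Let a quadruple $q=(q_0,q_1,q_2,q_3)\in G^4$ represent the triple $(q_1q_0^{-1},q_2q_0^{-1},q_3q_0^{-1})$. Index its six positions by the set $E$ of 2-subsets of $\{0,1,2,3\}$. For $i,k\ne0$, position $\{0,i\}$ carries $q_iq_0^{-1}J$, and position $\{i,k\}$ carries $[q_iq_k^{-1}]$.

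View the subsets $X\subseteq E$ as the *corners* of a six-dimensional cube. A corner is even or odd according to $|X|$. Call the 192 pairs $\{X,X\triangle\{s\}\}$, with $s\in E$, the *links*. Every link has one even end and one odd end.

Let $X_i$ be the set of members of $X$ not containing $i$. Introduce a $G$-valued variable $z(i,X_i)$ for each distinct pair $(i,X_i)$, and put
$$q^X=\big(z(0,X_0),\,z(1,X_1),\,z(2,X_2),\,z(3,X_3)\big).$$
For $s=\{i,k\}$ we have
$$X_i\cup X_k=X\setminus\{s\}.\tag{1}$$
So the pair of variables in position $s$ of $q^X$ determines, and is determined by, the link $\{X,X\triangle\{s\}\}$. Give the link the label carried by this position. The six labels of $q^X$ are then those of the six links at $X$, and distinct links use distinct pairs of variables.

Take as *roots* either the single corner $\varnothing$, or two corners $\varnothing$ and $\{s\}$. Fix values for the variables occurring at the roots. A link is *free* if neither end is a root. By (1), every free link uses at least one variable that has not been fixed.

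The fixed values are *in general position* if the following holds: whenever two distinct fixed variables have indices $i$ that are both zero or both nonzero, their values $a,b$ satisfy $ab^{-1}\in D$.

**Lemma 2.** *Suppose that the fixed values are in general position and that $Z$ is small. Then the other variables can be chosen so that the free links have distinct labels, all in $V\setminus Z$.*

*Proof.* Choose the other variables independently and uniformly. Each free link has a uniform label. So the probability that one of these labels is outside $V\setminus Z$ is at most $384|Z|/n+o(1)<1/2$.

Consider two free links with labels of the same kind. If one uses a random variable that the other does not, their labels agree with probability at most $2/n$. Otherwise they use one common random variable and two different fixed variables. The indices of these fixed variables are both zero or both nonzero, because the labels are of the same kind. By Lemma 1, the labels agree with probability $o(1)$. A union bound finishes the proof. ∎

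**Lemma 3.** *Let $L,L'$ be disjoint petals at $v$, and let $Z$ be small. There is a set $Y$ of $O(1)$ labels, disjoint from $Z\cup L\cup L'$, such that $Y\cup L$ and $Y\cup L'$ are both matchable.*

*Proof.* We first represent the edges $L\cup\{v\}$ and $L'\cup\{v\}$ by quadruples $q,q'$ that agree in the two coordinates of a position $s$ carrying $v$. Start with cells $(a,b,c)$ and $(a',b',c')$ for the two edges.

* If $v$ is a point label, reorder so that $aJ=a'J=v$. Multiplying the second triple on the right by an element of $J$, assume that $a'=a$. Take $q=(1,a,b,c)$, $q'=(1,a,b',c')$ and $s=\{0,1\}$.
* If $v=[x]$, reorder so that $ab^{-1}=a'b'^{-1}=x$. With $h=a'^{-1}a$, take $q=(1,a,b,c)$, $q'=(h,a,b,c'h)$ and $s=\{1,2\}$.

Set $q^\varnothing=q$ and $q^{\{s\}}=q'$. Suppose first that these values are in general position. Apply Lemma 2, avoiding $Z\cup L\cup L'\cup\{v\}$, and let $Y$ be the set of labels of free links. All 192 labels are distinct, so every corner gives an edge. The odd corners other than $\{s\}$ partition $Y\cup L$. The even corners other than $\varnothing$ partition $Y\cup L'$.

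In general, form $q''$ from $q$ by replacing the two coordinates outside $s$ with independent uniform elements. By (R1) and (R2), with probability at least $1/2$ this gives a petal $L''$ at $v$ avoiding $Z\cup L\cup L'$. Both pairs $(q,q'')$ and $(q'',q')$ are in general position with probability $1-o(1)$, since each required quotient involving a new coordinate is uniform. Fix $q''$ with all these properties.

The first case gives sets $Y_1$ for $L,L''$ and $Y_2$ for $L'',L'$. Choose them disjoint from each other and from $Z\cup L\cup L'\cup L''$. Then $Y=Y_1\cup L''\cup Y_2$ works, because
$$Y\cup L=(Y_1\cup L)\sqcup(Y_2\cup L''),\qquad Y\cup L'=(Y_1\cup L'')\sqcup(Y_2\cup L').$$
∎

**Lemma 4.** *Let a cell have labels $v_1,\dots,v_6$, not necessarily distinct. Let $L_1,\dots,L_6$ be disjoint petals at $v_1,\dots,v_6$. Then $\bigcup L_i$ has an absorber of size $O(1)$ avoiding any given small set $Z$.*

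*Proof.* Let the cell be $(a,b,c)$. Apply Lemma 2 with the single root $q^\varnothing=(1,a,b,c)$, avoiding $Z$, the $L_i$ and the $v_i$. The six corners of size 1 give disjoint petals $L_i'$ at the $v_i$.

Let $Y$ be the set of labels of links with no end of size at most 1. The odd corners of size at least 3 partition $Y$. The nonempty even corners partition $Y\cup\bigcup L_i'$.

By Lemma 3, choose sets $Y_i$ such that $Y_i\cup L_i$ and $Y_i\cup L_i'$ are matchable, each avoiding $Z$ and all the sets chosen so far. Then
$$A=Y\cup\bigcup_i(Y_i\cup L_i')$$
is matchable. So is $A\cup\bigcup L_i$, which is the disjoint union of $Y\cup\bigcup L_i'$ and the sets $Y_i\cup L_i$. ∎

Regard $V$ as the standard basis of $\mathbb Z^V$. Identify a subset of $V$ with the sum of its elements, and a cell with the sum of its six labels. For $f\in\mathbb Z^V$, let $\|f\|$ be the least number of terms in an expression of $f$ as a signed sum of cells. Put $\|f\|=\infty$ if there is no such expression.

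**Lemma 5.** *Fix $k$. For large $n$, every $S\subseteq V$ with $\|S\|\le k$ has an absorber of size $O(k)$ avoiding any given small set $Z$.*

*Proof.* There are lists $\mathcal C^+,\mathcal C^-$ of at most $k$ cells in total such that
$$S+\sum_{c\in\mathcal C^-}c=\sum_{c\in\mathcal C^+}c.$$
Both sides describe the same multiset of at most $6k$ labels. Choose a petal at each member of this multiset, counted with multiplicity. Choose these petals disjoint from each other and from $Z\cup S$, and let $L$ be their union.

The right side divides the petals into groups of six, one for each cell of $\mathcal C^+$. The left side divides them into groups of six for the cells of $\mathcal C^-$, together with one petal at each $v\in S$. By Lemma 4, choose disjoint absorbers for all the groups of both divisions, avoiding $Z\cup S\cup L$. Let $A$ be the union of $L$ and these absorbers.

To match $A$, match each group from $\mathcal C^+$ together with its absorber. To match $A\cup S$, match each group from $\mathcal C^-$ together with its absorber, and join each $v\in S$ to its petal. In both cases the remaining absorbers are matchable by themselves. ∎

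## 5. The integer relations

Write $f\approx f'$ if $\|f-f'\|=O(1)$. Each derivation involving $\approx$ below has a bounded number of steps. We repeatedly use the fact that a condition $gt^{\pm1}h\in D$ excludes only $o(n)$ values of $t$, so that boundedly many such conditions can be met together.

**Lemma 6.** *There are $\pi,\kappa\in\mathbb Z^V$ and a map $\varepsilon:G\to\mathbb Z^V$ such that, for all $g,h\in G$ and $x\in D$,*
$$gJ\approx\pi,\qquad [x]=\varepsilon(x)+\kappa-\pi,\qquad 3\kappa\approx0,$$
$$2\varepsilon(g)\approx0,\qquad \varepsilon(gh)\approx\varepsilon(g)+\varepsilon(h).$$

*Proof.* **Point labels.** Let $\pi$ be the label $J$, and put $\lambda(g)=gJ-\pi$. If $(a,b,c)$ is a cell, then $(ag,bg,cg)$ is a cell with the same difference labels. Hence
$$(\lambda(ag)-\lambda(a))+(\lambda(bg)-\lambda(b))+(\lambda(cg)-\lambda(c))\approx0.\tag{2}$$
Given $a$, choose $b,c$ so that both $(a,b,c)$ and $(1,b,c)$ are cells. Subtract the two instances of (2), and then substitute the result into (2). This gives
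$$\lambda(ag)\approx\lambda(a)+\lambda(g),\qquad3\lambda(g)\approx0\qquad(a,g\in G).\tag{3}$$
In particular, $\lambda(g^{-1})\approx-\lambda(g)$ and $\lambda(aga^{-1})\approx\lambda(g)$.

For $x\in D$ put $\delta(x)=[x]+\pi$, so that $\delta(x^{-1})=\delta(x)$. If $x,y,xy\in D$, then the cell $(xy,y,1)$ and (3) give
$$\delta(x)+\delta(y)+\delta(xy)\approx\lambda(y)-\lambda(x).\tag{4}$$

Suppose that $x$, $y$, $xy$, $xy^{-1}$ and $y'=xyx^{-1}$ all lie in $D$. Applying (4) to the pairs $(x,y)$ and $(x,y^{-1})$ gives
$$\delta(xy)-\delta(xy^{-1})\approx2\lambda(y).$$
Applying it to $(y',x)$ and $(y'^{-1},x)$ gives
$$\delta(xy)-\delta(xy^{-1})\approx-2\lambda(y')\approx-2\lambda(y).$$
Thus $4\lambda(y)\approx0$, and so $\lambda(y)\approx0$ by (3).

For independent uniform $x,y$, each of the five elements above is uniform. Hence all but $o(n)$ elements $y$ admit a suitable $x$. Every element of $G$ is a product of two such elements $y$. By (3), $\lambda(g)\approx0$ for all $g$, that is, $gJ\approx\pi$.

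**Difference labels.** Relation (4) now reads
$$\delta(x)+\delta(y)+\delta(xy)\approx0\qquad(x,y,xy\in D).\tag{5}$$
Given $x,y\in D$, choose $z$ with $z,xz,zy,xzy\in D$. Add (5) for $(x,z)$ and $(x,zy)$, and subtract (5) for $(z,y)$ and $(xz,y)$. The result is $2\delta(x)\approx2\delta(y)$. Doubling an instance of (5) then gives $6\delta(x)\approx0$ for all $x\in D$.

Fix $x_0\in D$. Put $\kappa=-2\delta(x_0)$, and put $\varepsilon(x)=\delta(x)-\kappa$ for $x\in D$. Then $3\kappa\approx0$ and $2\varepsilon(x)\approx6\delta(x_0)\approx0$. By (5),
$$\varepsilon(xy)\approx\varepsilon(x)+\varepsilon(y)\qquad(x,y,xy\in D).\tag{6}$$

**Extension to $G$.** Call $t$ *admissible* for $g\in G$ if $t,gt\in D$, and then put $\varepsilon_t(g)=\varepsilon(gt)+\varepsilon(t)$. If $t,t'$ are admissible and $t^{-1}t'\in D$, then (6) gives
$$\varepsilon_{t'}(g)\approx\varepsilon_t(g)+2\varepsilon(t^{-1}t')\approx\varepsilon_t(g).$$
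Any two admissible elements can be compared in this way with a common third one. So $\varepsilon_t(g)$ is independent of $t$ up to $\approx$. For $g\in D$, (6) gives $\varepsilon_t(g)\approx\varepsilon(g)$. For $g\notin D$, define $\varepsilon(g)$ to be any one of the $\varepsilon_t(g)$. Then $2\varepsilon(g)\approx0$ for all $g$.

Finally, given $g,h\in G$, choose $t$ with $t,ht,ght\in D$. Then
$$\varepsilon(g)+\varepsilon(h)\approx\varepsilon_{ht}(g)+\varepsilon_t(h)=\varepsilon_t(gh)+2\varepsilon(ht)\approx\varepsilon(gh).$$
∎

**Lemma 7.** *For every $R\subseteq V$ there is a list of $O(|R|+\sqrt n)$ vectors $f_i\approx0$, with repetitions allowed, such that every balanced $S\subseteq R$ is the sum of a sublist.*

*Proof.* Let $Q$ be the subgroup generated by the squares in $G$. Then $G/Q$ is an elementary abelian 2-group, so an element lies in $Q$ if and only if it lies in every subgroup of index 2. Choose $b_1,\dots,b_d$ mapping to a basis of $G/Q$. Here $d\le\log_2n$. The set $\Sigma$ consisting of the $b_i$ and all squares generates $G$.

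A *program* is a sequence $g_1,\dots,g_\ell$ that begins with $b_1,\dots,b_d$, and in which every later term is one of the following:

* a square, with no *parents*;
* the inverse of an earlier term, which is its parent;
* the product of two earlier terms, possibly equal, which are its parents.

**A short program.** We claim that some program of length $O(|R|+\sqrt n)$ contains a representative of every difference label of $R$.

If a program does not contain all of $G$, a new element can be appended. Otherwise its terms would form a proper subgroup containing $\Sigma$. So some program of length $O(\sqrt n)$ contains $1$, a set $X$ of size $\lceil\sqrt n\rceil$, and $X^{-1}$.

Start with $Y=\{1\}$. While $YXX^{-1}\ne G$, there are $g\in YXX^{-1}$ and $\sigma\in\Sigma$ with $g\sigma\notin YXX^{-1}$. Add $g\sigma$ to $Y$, and add it to the program at a cost of at most four terms. The sets $yX$, for $y\in Y$, remain pairwise disjoint. So the process stops after at most $\sqrt n$ rounds, with $G=YXX^{-1}$. Any further element now costs at most two terms. This proves the claim. Fix such a program.

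**The list.** Take the following vectors:

1. $aJ-\pi$, for each point label $aJ\in R$;
2. $|R|$ copies of $3\kappa$;
3. for each $i>d$, the vector $h_i=\varepsilon(g_i)-\sum\varepsilon(p)$, where the sum is over the parents $p$ of $g_i$ with multiplicity;
4. for each $i>d$ and each parent $p$ of $g_i$, a copy of $2\varepsilon(p)$.

All of these are $\approx0$ by Lemma 6.

Let $S\subseteq R$ be balanced, with $3k$ labels of each kind. Subtract from $S$ the vectors of type 1 for its point labels, and $k$ copies of $3\kappa$. Since $[x]=\varepsilon(x)+\kappa-\pi$, what remains has the form
$$\sum_ic_i\,\varepsilon(g_i),\qquad c_i\in\{0,1\},\qquad\prod_ig_i^{c_i}\in Q.\tag{7}$$
The last condition holds because $S$ is balanced.

Process $i=\ell,\ell-1,\dots,d+1$ in turn. If $c_i=1$, subtract $h_i$. This makes $c_i=0$ and increases the coefficients of the parents of $g_i$. If the coefficient of a parent $p$ becomes 2 or 3, subtract the copy of $2\varepsilon(p)$ provided for this $i$. Each step preserves the form (7), since $g_i$ is congruent modulo $Q$ to the product of its parents.

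At the end, only $c_1,\dots,c_d$ can be nonzero. They vanish because the $b_i$ are independent modulo $Q$. No entry of the list was used twice, so $S$ is the sum of a sublist. ∎

## 6. One absorber for all balanced subsets

**Lemma 8.** *There is an absolute constant $C$ with the following property. Let $R\subseteq W$ satisfy $C(|R|+\sqrt n)\le n/2000$. Then there is $A\subseteq W\setminus R$ with $|A|\le C(|R|+\sqrt n)$ such that $A\cup S$ is matchable for every balanced $S\subseteq R$, including $S=\varnothing$.*

*Proof.* A *token* is a set $T$ of at most 25 labels together with an assigned *value* $\pm v$, where $v\in V$, such that $T\approx\pm v$.

A petal $L$ at $v$ is a token of value $-v$. A union of disjoint petals at the five labels of $L$ is a token of value $+v$. So tokens of any prescribed value can be chosen to avoid any small set.

Below, every new token and absorber is chosen inside $W\setminus R$ and disjoint from all earlier ones. We check afterwards that there is room.

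**Construction.** Take the list $(f_i)$ from Lemma 7. Write each $-f_i$ as a sum of $O(1)$ terms $\pm v$, and choose a new token for each term. Let $F_i$ be their union, so that $F_i\approx-f_i\approx0$. For each $v\in R$, also regard $\{v\}$ as a token of value $+v$. Call all these tokens *terminal*.

For each $v\in V$, let $N_v$ be the number of terminal tokens of value $\pm v$. If $N_v>0$, take an $N_v$-superconcentrator as in (T3). Assign the terminal tokens of value $+v$ to distinct inputs, and those of value $-v$ to distinct outputs. Delete the unassigned inputs and outputs. Write $u^+$ for the token at an input $u$, and $u^-$ for the token at an output $u$. For every other vertex $u$, called *inner*, choose new tokens $u^+$ and $u^-$ of values $+v$ and $-v$.

Let $\mathcal S$ consist of the following sets:

* all the $F_i$;
* $u^+\cup u^-$, for each inner vertex $u$ of each superconcentrator;
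* $u^+\cup w^-$, for each arc $u\to w$ of each superconcentrator.

Every member of $\mathcal S$ is $\approx0$. By Lemma 5, choose an absorber of size $O(1)$ for each member. Let $A$ be the union of these absorbers and of all the tokens except the singletons from $R$.

We have $\sum_vN_v=O(|R|+\sqrt n)$. So, for a suitable absolute $C$, the construction involves at most $C(|R|+\sqrt n)$ labels, including those of $R$. The set to be avoided therefore always has size at most $n/2000+|V\setminus W|$. It is small, so all the choices are possible.

**Verification.** Let $S\subseteq R$ be balanced, and write $S=\sum_{i\in K}f_i$. Call a terminal token *active* if it is a singleton from $S$ or is part of some $F_i$ with $i\in K$. The values of the active tokens sum to $S-\sum_{i\in K}f_i=0$. Hence each superconcentrator has equally many active inputs and active outputs. Join them by vertex-disjoint paths.

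Select the following members of $\mathcal S$:

* $F_i$ for $i\notin K$;
* $u^+\cup w^-$ for each arc $u\to w$ on the paths;
* $u^+\cup u^-$ for each inner vertex $u$ off the paths.

The selected sets partition the union of $S$ and the tokens in $A$. Match each selected set together with its absorber, and match the other absorbers by themselves. This matches $A\cup S$. ∎

## 7. Completion of the proof of Theorem E

**Lemma 9.** *There is an absolute $\gamma>0$ with the following property. Let $U\subseteq V$ have equally many labels of the two kinds, with $|V\setminus U|\le\gamma n$. Then some matchable subset of $U$ contains all but $o(n)$ labels of $U$.*

*Proof.* Let $\mathcal F$ be the space of real functions on $U$ whose sums over the two kinds of label are equal. For $\phi\in\mathcal F$, let $\bar\phi$ be its mean. Give each proper cell $c$ with all its labels in $U$ the weight
$$w_\phi(c)=\frac1{6n^2}\Big(\sum_{u\in c}\phi(u)-5\bar\phi\Big),$$
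and put $(T\phi)(v)=\sum_{c\ni v}w_\phi(c)$. Every cell has three labels of each kind, so $T$ is a linear map from $\mathcal F$ to itself.

Extend $\phi$ by zero outside $U$. For $v\in U$, choose a random triple with a marked position carrying $v$, as in Section 3. Let $u_1,\dots,u_5$ be its other labels. Let $\chi$ be the indicator of the event that it is a proper cell with all its labels in $U$. Then
$$(T\phi)(v)=\mathbb E\Big[\chi\cdot\Big(\phi(v)+\sum_{i=1}^5\phi(u_i)-5\bar\phi\Big)\Big].$$
By (R1) and (R2), $\mathbb P(\chi=0)\le10\gamma+o(1)$. By (R1), $\mathbb E\,\phi(u_i)=(|U|/n)\bar\phi$. Therefore
$$\|T\phi-\phi\|_\infty\le(O(\gamma)+o(1))\|\phi\|_\infty\le\tfrac1{100}\|\phi\|_\infty,$$
provided that $\gamma$ is a sufficiently small absolute constant.

It follows that $T$ is invertible on $\mathcal F$. The constant function $1$ lies in $\mathcal F$, and $\phi=T^{-1}1$ satisfies $\|\phi-1\|_\infty\le1/99$. For this $\phi$,
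$$\tfrac89\le6n^2w_\phi(c)\le\tfrac{10}9,$$
and the total weight at every label of $U$ is exactly 1. By (R1), the total weight at any pair of distinct labels is $O(1/n)$.

Give each edge inside $U$ the sum of the weights of the cells defining it. The sum of all the weights is $|U|/6$, so (T2) gives the result. ∎

*Proof of Theorem E.* Fix an absolute constant $\rho>0$ with
$$3\rho(C+1)\le\min(\gamma/2,\,1/2000).$$

Petals can be chosen to avoid small sets. So, greedily, each $v\in W$ has $\lfloor n/6000\rfloor$ pairwise disjoint petals inside $W$.

Select each label of $W$ independently with probability $\rho$. By the Chernoff bound and a union bound, there is an outcome in which at most $\rho n$ labels of each kind are selected, and each $v\in W$ has at least $\rho^5n/20000$ disjoint petals consisting of selected labels. Enlarge the selected set to a set $R\subseteq W$ with exactly $\lceil\rho n\rceil$ labels of each kind. Then $|R|+\sqrt n\le3\rho n$.

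Take $A$ from Lemma 8, and put $U=W\setminus(R\cup A)$. Since $A$ is matchable, $U$ has equally many labels of the two kinds. Also $|V\setminus U|\le\gamma n$. By Lemma 9, disjoint edges inside $U$ cover all but $o(n)$ of its labels.

Cover the remaining labels of $U$ one at a time, each with an unused petal inside $R$. This is possible because each label has at least $\rho^5n/20000$ disjoint petals in $R$, while only $o(n)$ labels of $R$ are ever used.

Let $S$ be the unused part of $R$. We have partitioned $W\setminus(A\cup S)$ into edges. Since $W$ is balanced and $A$ is matchable, $S$ is balanced. By Lemma 8, $A\cup S$ is matchable. Hence $W$ is matchable, contrary to the choice of our counterexamples.

This proves Theorem E, and with it Theorem A and Corollaries B–D. ∎
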